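\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{mainthm}{Theorem}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\oS}{\overline{S}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\step}[1]{\medskip\par\noindent\textbf{Step #1:}}

\title{Simple biset functors of $p$-groups, by deflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

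\begin{document}
\maketitle

{\footnotesize\noindent\textbf{Abstract:} For a finite $p$-group $H$ and a
field $\F$ of characteristic $0$, S.~Bouc has determined the dimension of the
simple biset functor $S_{H,\F}$ at every finite group. This note gives a short
proof of his theorem. Instead of computing the rank of a bilinear form, we find
the linear relations between natural generators by induction, deflating by one
central subgroup of prime order at a time. The reduction to $p$-elementary
groups comes from a count of Sylow subgroups.\par}

\section{Introduction}

Let $\F$ be a field of characteristic $0$. A \emph{biset functor} over $\F$
attaches an $\F$-vector space to each finite group and a linear map to each
finite biset, compatibly with sums and composition of bisets. In particular it
has restriction, induction, inflation and deflation maps. The simple biset
functors $S_{H,W}$ are labelled by a finite group $H$ and a simple
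$\F\Out(H)$-module $W$ (\cite{doublact}; \cite{book}, Section~4.3). The
dimension of $S_{H,W}(G)$ is the rank of a bilinear form (\cite{bst},
Theorem~7.1), which is seldom easy to find. For a $p$-group $H$ and the trivial
module, Bouc obtained the following answer. Here a \emph{section} of $G$ is a
pair $(K,N)$ with $N\trianglelefteq K\leq G$, and a \emph{$p$-elementary} group
is the direct product of a $p$-group and a cyclic $p'$-group.

\begin{mainthm}[Bouc \cite{some}]
Let $H$ be a finite $p$-group. For every finite group~$G$, the integer
$\dim_\F S_{H,\F}(G)$ counts the $G$-conjugacy classes of
\begin{enumerate}
\item cyclic subgroups of $G$, when $H=\un$;
\item non-cyclic $p$-elementary subgroups of $G$, when $H\cong C_p\times C_p$;
\item sections $(K,N)$ of $G$ with $K$ $p$-elementary and $K/N\cong H$, in all
other cases.
\end{enumerate}
\end{mainthm}

The proof in \cite{some} first splits $S_{H,\F}(G)$ by the idempotents of the
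Burnside algebra. It discards the subgroups which are not $p$-elementary by
means of $B$-groups and a theorem of Baumann \cite{baumann}, proved there from
Conlon's theorem. It then computes the entries of the bilinear form, and finds
its rank by separate arguments for several families of groups $H$, using
congruences and the spectrum of an incidence matrix.

We keep the initial splitting of \cite{some} and its generators, and replace the
rest. The reduction to $p$-elementary groups becomes the elementary
Lemma~\ref{sylow}. No bilinear form is needed afterwards. In a group of least
order carrying a linear relation between the generators, that relation must
deflate to the trivial relation in each proper quotient. This yields one family
of linear equations~(\ref{system}), and in the third case of the theorem these
have no non-zero solution. Examining what is killed by all proper restrictions
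and deflations is a familiar method: Aslan and Co\c{s}kun \cite{aslan}, for
instance, combine equations coming from subgroups of order $p$ in their study of
the monomial Burnside functor.

Apart from elementary group theory, we use only two classical properties of the
M\"obius function, recalled in Section~2, and the basic formalism of biset
functors, recalled in Section~3. All groups are finite.

\section{Preliminary results}

Let $\mu$ be the M\"obius function of the lattice of subgroups of a group $K$.
The following facts are due to Weisner and to P.~Hall (see \cite{stanley},
Section~3.9).
\begin{itemize}
\item[(W)] If $Y\leq L<K$, the sum of $\mu(X,K)$ over the subgroups $X\leq K$
with $X\cap L=Y$ is zero.
\item[(H)] If $X<K$ and $\mu(X,K)\neq0$, then $X$ is an intersection of maximal
subgroups of $K$.
\end{itemize}
Moreover, for any $Q\leq K$,
\begin{equation}\label{generators}
\sum_{Q\leq X\leq K}|X|\,\mu(X,K)
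=\sum_{x\in K}\;\sum_{\langle Q,x\rangle\leq X\leq K}\mu(X,K)
=\big|\{x\in K\mid\langle Q,x\rangle=K\}\big| .
\end{equation}
As in \cite{book}, for $Z\trianglelefteq K$ we put
$$m_{K,Z}=\frac1{|K|}\sum_{X\leq K,\;XZ=K}|X|\,\mu(X,K).$$

\begin{lemma}\label{sylow}
Let $O=O^p(K)$ be the smallest normal subgroup of $p$-power index in $K$. If
$m_{K,O}\neq0$, then $K$ is $p$-elementary.
\end{lemma}

\begin{proof}
Let $X\leq K$. By Sylow's theorem, $|X|$ is the sum of the numbers
$|X\cap N_K(Q)|$ for $Q\in\mathrm{Syl}_p(X)$. Each such $Q$ has the same image as
$X$ in the $p$-group $K/O$. Therefore
$$|K|\,m_{K,O}=\sum_{Q}\;\sum_{\substack{X\leq K\\ Q\in\mathrm{Syl}_p(X)}}
|X\cap N_K(Q)|\,\mu(X,K),$$
where $Q$ runs over the $p$-subgroups of $K$ with $QO=K$. Now $Q$ is a Sylow
$p$-subgroup of $X$ if and only if it is one of $X\cap N_K(Q)$. Grouping the
subgroups $X$ according to $X\cap N_K(Q)$, we see from (W) that the inner sum is
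zero unless $N_K(Q)=K$. So $K$ has a \emph{normal} $p$-subgroup $Q$ with $QO=K$.
Choose $Q$ minimal with these properties.

We claim that each maximal subgroup $M$ of $K$ contains $Q$ or $O$. Suppose that
$Q\nleq M$, so that $K=MQ$. The group $R=M\cap Q$ is normalized by $M$ and by
$N_Q(R)>R$, so $R\trianglelefteq K$. If $Q\cap O\nleq M$, then $K=M(Q\cap O)$,
whence $Q=R(Q\cap O)$ and $RO=K$, against the choice of $Q$. Thus
$[Q,O]\leq Q\cap O\leq M\cap O$, and $M\cap O$ is normal in $MQ=K$. Its index in
$O$ is $|MO:M|$, a divisor of $|K:M|=|Q:R|$. So $K/(M\cap O)$ is a $p$-group, and
$O\leq M$, as claimed.

By the claim and (H), a subgroup $X$ with $\mu(X,K)\neq0$ satisfies $XO=K$ if and
only if it contains $Q$. Hence $|K|\,m_{K,O}$ is the number~(\ref{generators}),
and $K/Q$ is cyclic. Since $K/Q$ and $K/O$ are both nilpotent, the claim now
shows that all maximal subgroups of $K$ are normal. So $K$ is nilpotent, and its
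$p'$-part embeds in the cyclic group $K/Q$.
\end{proof}

\section{Simple biset functors and deflation}

Fix a group $H$, and write $S=S_{H,\F}$. Thus $S$ is simple, it vanishes on
groups of order less than $|H|$, and $S(H)$ is a line $\F v$ on which the
automorphisms of $H$ act trivially. We use the Mackey formula and the other
commutation rules between the elementary operations (\cite{book}, 1.1.3),
together with the following standard facts.
\begin{itemize}
\item (\cite{book}, Lemma~2.3.26.) A transitive $(G',G)$-biset acts as
$$\Ind_{T'}^{G'}\,\Inf_{T'/N'}^{T'}\,\Iso(\varphi)\,\Def^T_{T/N}\,\Res^G_T$$
for some sections $(T,N)$ of $G$ and $(T',N')$ of $G'$, and some isomorphism
$\varphi:T/N\to T'/N'$.
\item (\cite{book}, Section~2.5.) The Burnside algebra $\F B(G)$ acts on $S(G)$,
with $G/X$ acting as $\Ind_X^G\Res_X^G$. This action is compatible with
restriction and with isomorphisms. It satisfies the Frobenius identities
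$a\cdot\Ind\,y=\Ind(\Res\,a\cdot y)$ and
$\Ind\,b\cdot x=\Ind(b\cdot\Res\,x)$.
\item (\cite{book}, Theorems~2.5.2 and~5.2.4.) The identity of $\F B(G)$ is a sum
of orthogonal idempotents $e_K^G$, one for each conjugacy class of subgroups $K$
of $G$. Writing $e_K=e_K^K$, we have $\Res^G_Ke_K^G=e_K$,
$\Ind_K^Ge_K=|N_G(K):K|\,e_K^G$, and $\Res_X^Ke_K=0$ for $X<K$. The formula of
Gluck and Yoshida gives, for $y\in S(K)$,
\begin{equation}\label{gluck}
e_K\cdot y=\frac1{|K|}\sum_{X\leq K}|X|\,\mu(X,K)\,\Ind_X^K\Res_X^K\,y .
\end{equation}
\end{itemize}
In particular $e_K$ kills all elements induced from proper subgroups of $K$, and
it is a projection of $S(K)$ onto
$$\oS(K)=\{y\in S(K)\mid\Res_X^K\,y=0\ \text{ for all }X<K\}.$$
For $K\leq G$, restriction and induction give maps between $e_K^G\cdot S(G)$ and
the space of fixed points $\oS(K)^{N_G(K)}$. Both composites are multiplication
by $|N_G(K):K|$, by the second Frobenius identity and the Mackey formula
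respectively. This is the well-known decomposition
\begin{equation}\label{split}
S(G)\cong\bigoplus_{K}\oS(K)^{N_G(K)},
\end{equation}
where $K$ runs over the subgroups of $G$ up to conjugacy.

\begin{notation}
Let $\cN(K)$ be the set of normal subgroups $N$ of $K$ with $K/N\cong H$. For
$N\in\cN(K)$, choose an isomorphism $\varphi:H\to K/N$, and put
$$v_{K,N}=\Inf_{K/N}^K\,\Iso(\varphi)\,v,\qquad
u_{K,N}=e_K\cdot v_{K,N}\in\oS(K).$$
These elements do not depend on $\varphi$, so an automorphism $\alpha$ of $K$
sends $u_{K,N}$ to $u_{K,\alpha(N)}$. If $K\cong H$, then
$u_{K,\un}=v_{K,\un}\neq0$.
\end{notation}

\begin{lemma}\label{simple}
The elements $u_{K,N}$, for $N\in\cN(K)$, span $\oS(K)$. If $y\in\oS(K)$ and
$\Def^K_{K/M}\,y=0$ for all $M\in\cN(K)$, then $y=0$.
\end{lemma}

\begin{proof}
As $S$ is simple, it is generated by $v$. As it vanishes on the proper
subquotients of $H$, the factorization of transitive bisets shows that $S(K)$ is
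spanned by the elements $\Ind_T^K\,v_{T,N}$, for $T\leq K$ and $N\in\cN(T)$.
Multiplication by $e_K$ kills those with $T<K$, which gives the first assertion.

A non-zero $y\in\oS(K)$ also generates $S$, so some transitive $(H,K)$-biset does
not kill it. Thus $\Def^T_{T/M}\Res_T^K\,y\neq0$ for a section $(T,M)$ of $K$
such that $T/M$ is isomorphic to a subquotient of $H$. This forces $T=K$ and
$K/M\cong H$.
\end{proof}

\begin{proposition}\label{deflation}
Let $N\in\cN(K)$ and $Z\trianglelefteq K$.
\begin{enumerate}
\item If $Z\leq N$, then $\Def^K_{K/Z}\,u_{K,N}=m_{K,Z}\,u_{K/Z,N/Z}$.
\item If $Z$ has prime order $q$, then
$$\Def^K_{K/Z}\,u_{K,N}=u_{K/Z,N/Z}-\frac1q\sum_Xu_{K/Z,(X\cap N)Z/Z},$$
where $X$ runs over the complements of $Z$ in $K$ which do not contain~$N$, and
the first term is omitted if $Z\nleq N$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $Z\leq Y\leq K$ we have
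$\Res^{K/Z}_{Y/Z}\Def^K_{K/Z}=\Def^Y_{Y/Z}\Res^K_Y$. So $\Def^K_{K/Z}\,u_{K,N}$
lies in $\oS(K/Z)$, and is fixed by $e_{K/Z}$. Expand $u_{K,N}$
by~(\ref{gluck}), deflate, and multiply by $e_{K/Z}$. Up to its coefficient, the
term indexed by $X$ becomes
$$e_{K/Z}\cdot\Ind_{XZ/Z}^{K/Z}\,\Iso_{X/(X\cap Z)}^{XZ/Z}\,
\Def^X_{X/(X\cap Z)}\,\Res_X^K\,v_{K,N}.$$
This is zero unless $XZ=K$. Since $S$ vanishes on groups smaller than $H$, the
element $\Res_X^K\,v_{K,N}$ equals $v_{X,X\cap N}$ if $XN=K$, and is zero
otherwise. For the same reason, the deflation of $v_{X,X\cap N}$ to
$X/(X\cap Z)$ is zero unless $X\cap Z\leq N$. We are left with
$$\Def^K_{K/Z}\,u_{K,N}=\frac1{|K|}
\sum_{\substack{XZ=XN=K\\X\cap Z\leq N}}|X|\,\mu(X,K)\,u_{K/Z,(X\cap N)Z/Z}.$$
If $Z\leq N$, the condition $XZ=K$ implies the other two, and gives
$(X\cap N)Z=N$. If $|Z|=q$, the proper subgroups $X$ with $XZ=K$ are the
complements of $Z$. They have index $q$, so $\mu(X,K)=-1$, and $XN=K$ means that
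$N\nleq X$.
\end{proof}

\section{Proof of the theorem}

Now let $H$ be a $p$-group. We prove the following description of the spaces
$\oS(K)$.

\begin{theorem}\label{local}
If $K$ is not $p$-elementary, then $\oS(K)=0$. If $K$ is $p$-elementary, then:
\begin{enumerate}
\item For $H=\un$, the only generator $u_{K,K}$ is non-zero exactly when $K$ is
cyclic.
\item For $H\cong C_p\times C_p$, the elements $u_{K,N}$, $N\in\cN(K)$, are all
equal, and non-zero.
\item For any other $H$, the elements $u_{K,N}$, $N\in\cN(K)$, are linearly
independent.
\end{enumerate}
\end{theorem}

The theorem of the introduction follows from this, by~(\ref{split}) and
Lemma~\ref{simple}. In the first case each cyclic $K$ contributes a line fixed by
$N_G(K)$. In the second case the same holds for each $p$-elementary $K$ with
$\cN(K)\neq\emptyset$, that is, for each non-cyclic one. In the third case, for
$p$-elementary $K$, the space $\oS(K)$ is the permutation module on $\cN(K)$, and
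contributes one dimension for each $N_G(K)$-orbit on $\cN(K)$.

\begin{proof}[Proof of Theorem~\ref{local}]
\textbf{Step 1:} Suppose that $K$ is not $p$-elementary. The group $O=O^p(K)$
lies in every member of $\cN(K)$. By Proposition~\ref{deflation} and
Lemma~\ref{sylow}, each $u_{K,N}$ deflates to zero in $K/O$, hence in $K/M$ for
all $M\in\cN(K)$. So $\oS(K)=0$ by Lemma~\ref{simple}.

If $H=\un$, then $\Def^K_{K/K}\,u_{K,K}=m_{K,K}\,v$. By Lemma~\ref{simple},
$u_{K,K}\neq0$ if and only if $m_{K,K}\neq0$. By~(\ref{generators}) with $Q=\un$,
this means that $K$ is cyclic. Assertion~1 is proved.

We prove Assertions 2 and 3 by induction on the order of the $p$-elementary group
$K$. They are clear if $|K|\leq|H|$, so let $|K|>|H|$. As $K$ is nilpotent, each
$M\in\cN(K)$ then contains a central subgroup $Z$ of $K$ of prime order $q$, and
the induction hypothesis applies to $K/Z$. Note that if $q\neq p$, then $Z$ lies
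in every member of $\cN(K)$, and has at most one complement, because $K$ has only
one subgroup of index $q$.

\step{2} Let $H\cong C_p\times C_p$, and take $M$, $Z$, $q$ as above. Let $c$ be
the number of complements of $Z$ in $K$, and let $u\neq0$ be the common value of
the generators of $\oS(K/Z)$. Let $N\in\cN(K)$. If $Z\leq N$, no complement of
$Z$ contains $N$. If $Z\nleq N$, then $q=p$, and exactly $p$ complements contain
$N$, since they correspond to the complements of the line $ZN/N$ in the plane
$K/N$. In both cases Proposition~\ref{deflation} gives
$$\Def^K_{K/Z}\,u_{K,N}=(1-c/q)\,u .$$
So any difference $u_{K,N}-u_{K,N'}$ deflates to zero in $K/Z$, hence in $K/M$.
As $M$ is arbitrary, this difference is zero by Lemma~\ref{simple}. Finally
$c\neq q$: if $q\neq p$ then $c\leq1$, and if $q=p$ then either $c=0$ or
$c=|\mathrm{Hom}(K/Z,Z)|\geq p^2$. Thus $u_{K,N}\neq0$, and Assertion~2 is
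proved.

\step{3} From now on $H$ is neither trivial nor isomorphic to $C_p\times C_p$.
Suppose that $\sum_Nf(N)\,u_{K,N}=0$ for some non-zero function $f:\cN(K)\to\F$.
Take any $M$, $Z$, $q$ as in Step~1, and deflate this relation to $K/Z$. By
induction, the coefficient of $u_{K/Z,M/Z}$ must vanish. For a complement $X$ of
$Z$ we have $M=(X\cap M)\times Z$. So $(X\cap N)Z=M$ is equivalent to
$X\cap N=X\cap M$, and this implies $N\nleq X$, as $|N|=|M|$.
Proposition~\ref{deflation} therefore gives
\begin{equation}\label{system}
q\,f(M)=\sum_{X:\;K=X\times Z}\;\;\sum_{N:\;X\cap N=X\cap M}f(N).
\end{equation}
It remains to show that these equations force $f=0$.

If $K$ is not a $p$-group, take $Z$ central of prime order $q\neq p$. It lies in
all members of $\cN(K)$, so the inner sum reduces to $f(M)$. The right hand side
is then $0$ or $f(M)$, and $f(M)=0$ for all $M$. Hence $K$ is a $p$-group. Let
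$\Phi$ be its Frattini subgroup. If $M\cap\Phi\neq\un$, we can take
$Z\leq M\cap\Phi$. Then $Z$ has no complement, so $f(M)=0$.

Thus $f$ is supported on normal subgroups which meet $\Phi$ trivially. Any such
subgroup $N$ is elementary abelian, as it embeds in $K/\Phi$, and central, as
$[K,N]\leq N\cap\Phi$.

\step{4} Fix $M_0$ with $f(M_0)\neq0$, and a subgroup $A$ of index $p$ in $M_0$.
Write $|K:\Phi|=p^n$ and $|K:M_0\Phi|=p^d$. Then $|A|=p^{n-d-1}$, and
$1\leq d<n$ because $H\neq\un$. Put
$$\cA=\{N\trianglelefteq K\mid A\leq N,\ |N:A|=p,\ N\cap\Phi=\un\}.$$
Let $M,N\in\cA$. The maximal subgroups $X$ of $K$ with $X\cap M=X\cap N=A$
correspond to the hyperplanes of the $(d+1)$-dimensional space $K/A\Phi$ which
contain neither of the lines $M\Phi/A\Phi$ and $N\Phi/A\Phi$. Their number is
\begin{equation}\label{count}
p^d\ \text{ if }M\Phi=N\Phi,\qquad p^d-p^{d-1}\ \text{ otherwise.}
\end{equation}
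In particular such an $X$ exists, and $K/N\cong X/A\cong K/M$. Since
$M_0\in\cA$, it follows that $\cA\subseteq\cN(K)$.

Let $M\in\cA$. Add up the equations~(\ref{system}) for $Z=\langle z\rangle$,
$z\in M\setminus\{1\}$, and subtract $p$ times the sum of those with
$z\in A\setminus\{1\}$. On the left, $pf(M)$ is counted $(|M|-1)-p(|A|-1)=p-1$
times. On the right, a maximal subgroup $X$ of $K$ is counted
$|M\setminus X|-p\,|A\setminus X|$ times, which is $(p-1)|A|$ if $X\cap M=A$, and
$0$ otherwise. Hence
$$p\,f(M)=|A|\sum_{X:\;X\cap M=A}\;\;\sum_{N:\;X\cap N=A}f(N),$$
with $X$ maximal in $K$. By Step~3 only the $N\in\cA$ contribute. Put
$\sigma=\sum_{N\in\cA}f(N)$. Using~(\ref{count}) and dividing by
$|A|\,p^{d-1}=p^{n-2}$, we get
\begin{equation}\label{key}
p^{3-n}f(M)=(p-1)\,\sigma+\sum_{N\in\cA,\;N\Phi=M\Phi}f(N)
\qquad\text{for all }M\in\cA.
\end{equation}

\step{5} Divide $\cA$ into classes according to the value of $M\Phi$. The class
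of $M=A\times\langle z\rangle$ consists of the distinct subgroups
$A\times\langle zt\rangle$, where $t\in\Phi$ is central in $K$ and $t^p=1$. So
all classes have the same size $w$, and $w=1$ if and only if $\Phi=\un$. Also
$|\cA|\geq2$: either $w>1$, or $\cA$ corresponds to the set of all lines of
$K/A$, which has dimension $d+1\geq2$.

The right hand side of~(\ref{key}) depends only on the class of $M$. So $f$ is
constant on classes, and
$$(p^{3-n}-w)\,f(M)=(p-1)\,\sigma\qquad\text{for all }M\in\cA.$$
Summing over $M$ gives $(p^{3-n}-w)\,\sigma=(p-1)|\cA|\,\sigma$. But
$p^{3-n}-w\leq p-1<(p-1)|\cA|$, since $n\geq2$. Therefore
$$\sigma=0,\qquad\text{and then}\qquad w=p^{3-n},$$
because $f(M_0)\neq0$. In particular $n\leq3$.

As $\sigma=0$, the function $f$ is not constant on $\cA$, so there are at least
two classes. If $n=2$, two members of different classes generate $K$ modulo
$\Phi$, hence generate $K$. Then $K$ is elementary abelian, which contradicts
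$w=p$.

So $n=3$ and $w=1$, that is, $K\cong(C_p)^3$. Our hypothesis on $H$ leaves only
$H\cong C_p$, and $\cN(K)$ is the set of planes of $K$. Each plane other than
$M_0$ contains exactly one of the $p+1$ lines $A$ of $M_0$. Adding the equations
$\sigma=0$ for these lines gives
$$p\,f(M_0)+\sum_{N\in\cN(K)}f(N)=0 .$$
This holds whenever $f(M_0)\neq0$, so $f$ is constant on its support. But then
$\sigma$ is a positive integer multiple of $f(M_0)$, and cannot be zero. This
contradiction proves Assertion~3.
\end{proof}

\begin{remark}
In terms of the largest quotient $B$-group $\beta(K)$, Lemma~\ref{sylow} says
that $K$ is $p$-elementary whenever $\beta(K)$ is a $p$-group. This statement is
due to Bouc (\cite{some}, Section~2), with a different proof. The passage to
kernels meeting $\Phi$ trivially, in Step~3, also has a counterpart in Section~3
of \cite{some}, where it comes from an orthogonal decomposition.
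\end{remark}

\begin{remark}
For $H=C_p\times C_{p^{h-1}}$ with $h\geq3$, and $E$ elementary abelian, Step~7
of the arXiv version of \cite{some} identifies the members of $\cN(E\times H)$
which meet the Frattini subgroup trivially with the graphs of homomorphisms
$E\to H$. This list is incomplete: for $E=C_p$ there are $p^2+p$ such subgroups,
and only $p^2$ graphs. The argument above does not use this description, and
shows that the theorem holds as stated in that case too.
\end{remark}

\end{document}
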